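\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Two-point concentration of the chromatic numbers\\ of random regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for all but finitely many pairs $(r,d)$, the strong chromatic number and the chromatic index of the random $r$-uniform $d$-regular hypergraph each take one of two explicit consecutive values with high probability. For fixed $r$ and large $d$ we prove the same for vertex colorings with any bound on the multiplicity of a color in an edge, and for almost all $d$ we decide which value occurs.
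\end{abstract}

\section{Introduction}
Few parameters of random graphs have received as much attention as the chromatic number. Bollob\'as \cite{B} found its asymptotic value for dense random graphs, and Frieze and {\L}uczak \cite{FL} did so for random regular graphs of large degree. Exact values came with the second moment method. Achlioptas and Naor \cite{AN} confined $\chi(G_{n,c/n})$ to two explicit integers. For random $d$-regular graphs, Achlioptas and Moore \cite{AM} obtained three values, Kemkes, P\'erez-Gim\'enez and Wormald \cite{KPW} two, and Coja-Oghlan, Efthymiou and Hetterich \cite{CEH} a single value for almost all $d$.

An $r$-uniform hypergraph can be colored in several senses. For $1\le j\le r-1$, let $\chi_j$ be the least number of colors in a vertex coloring in which no edge contains more than $j$ vertices of one color. Thus $\chi_{r-1}$ is the usual (weak) chromatic number and $\chi_1$ is the strong chromatic number. For binomial random hypergraphs, Krivelevich and Sudakov \cite{KS} found the asymptotics of every $\chi_j$. Much more precise results are known in that model for weak colorings, due to Dyer, Frieze and Greenhill \cite{DFG} and Ayre, Coja-Oghlan and Greenhill \cite{ACG}, and for strong colorings with a number of colors that is large in terms of $r$, due to Matveeva, Khuzieva and Shabanov \cite{MKS}.

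Less is known about $\cH_r(n,d)$, the uniformly random simple $r$-uniform $d$-regular hypergraph on $n$ vertices. Cooper, Frieze, Molloy and Reed \cite{CFMR} decided when it has a perfect matching. Its chromatic index is $(1+o(1))d$ for fixed $r$ and large $d$, by the theorem of Pippenger and Spencer \cite{PS}, and Hou and Zhang \cite{HZ} recently found 1-factorizations of regular hypergraphs whose degree is at least linear in $n$. Bennett and Frieze \cite{BF} determined $\chi_{r-1}(\cH_r(n,d))$ up to a factor $1\pm\e$ for fixed $r$ and large $d$. They left two problems: to treat the other notions of coloring, and to sharpen the estimate by a second moment argument. We address both. For strong colorings we remove the requirement that $d$ be large in terms of $r$.

Let $\cA=\cA(q,r,j)$ be the set of words in $[q]^r$ in which no letter occurs more than $j$ times, and put
\[
L=\log\frac{q^r}{|\cA|},\qquad d_q=\frac{r\log q}{L},
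\]
with $d_q=0$ if $\cA$ is empty. The expected number of $q$-colorings changes from exponentially large to exponentially small at $d=d_q$. Below, $r,d,q\ge2$ are fixed, $n\to\infty$ with $r\mid dn$, and w.h.p.\ means with probability tending to 1.

\begin{theorem}\label{thm:main}
Write $\chi_j=\chi_j(\cH_r(n,d))$.
\begin{enumerate}[(a)]
\item If $d>d_q$, then w.h.p.\ $\chi_j>q$.
\item If $q>r$ and $d<\big(1-\frac{C}{q\log q}\big)d_q$, then w.h.p.\ $\chi_j\le q$. Here $C$ is an absolute constant when $j=1$, and depends only on $r$ when $j\ge2$.
\item If $j=1$, $r\mid n$ and $d<d_r$, then w.h.p.\ $\chi_1=r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item Let $q$ be the least integer with $d<d_q$. Then w.h.p.\ $\chi_j\in\{q,q+1\}$. For $j=1$ this holds for all but finitely many pairs $(r,d)$, and for $j\ge2$ it holds whenever $d$ is large in terms of $r$. For each $r$ and $j$, the degrees $d$ for which w.h.p.\ $\chi_j=q$ have density one.
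\item Let $q$ be the least integer with $q\ge d$ and
\[
\big(q(q-1)\cdots(q-d+1)\big)^r>q^{d(r-1)}.
\]
For all but finitely many pairs $(r,d)$, the chromatic index of $\cH_r(n,d)$ is w.h.p.\ $q$ or $q+1$. If $q=d$ and $r\mid n$, then w.h.p.\ $\cH_r(n,d)$ has a 1-factorization.
\end{enumerate}
\end{corollary}

The case $q=d$ of (ii) occurs roughly when $d>e^r$. Part (ii) also covers the whole range $2\le d<e^r$, for which uniformity in both parameters is essential.

The main step is an entropy inequality, Proposition~\ref{prop}. For $j=1$ it concerns a random matching of size $r$ in $K_{q,q}$ with prescribed edge probabilities. Its two ends were known. The case $r=2$ is the optimization problem of \cite{AN}, and for graphs \cite{CEH} gives a more precise result than (b). The case $r=q$ is a theorem of Bristiel and Caputo \cite{BC}, from which (c) follows. We prove an inequality for all $r$ in between, with an error that does not depend on $r$. We expose the matching in random order, as in Radhakrishnan's proof of Bregman's theorem \cite{Rad}, and we use the theory of stable polynomials to control covariances. The passage to colorings is by small subgraph conditioning, as in \cite{KPW}.

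\section{Preliminaries}
\subsection{Tools}
If $\mu$ is a distribution on a finite set, $D(\mu)$ denotes its relative entropy with respect to the uniform distribution $U$ on that set. We use the standard inequalities
\begin{gather}
D(\mu)\ge\E_\mu\log F-\log\E_UF\qquad(F\ge0),\label{var}\\
y\log\frac yu-y+u\ge\frac{(y-u)^2}{2\max\{y,u\}}\qquad(y\ge0,\ u>0).\label{quad}
\end{gather}

\begin{lemma}\label{mac}
If $\sigma$ is uniform on $\cA$ and $F:[q]\to[0,\infty)$ has average $1$, then $\E\prod_iF(\sigma_i)\le1$.
\end{lemma}

For $j=1$ this is Maclaurin's inequality. In general it says that a word with i.i.d.\ letters is most likely to lie in $\cA$ when the letters are uniform, which follows from the Schur-concavity theorem of Rinott \cite{Rin}. Let $S$ be a random $i$-subset of $[q]$ and $p_a=\P(a\in S)$. Applying \eqref{var} to $\prod_{a\in S}(qp_a/i)$, and then Lemma~\ref{mac} and \eqref{quad}, gives
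\begin{equation}\label{subset}
\sum_a(p_a-i/q)^2\le2D(S).
\end{equation}

A \emph{matching} is a set of cells of the array $[q]^2$ in distinct rows and distinct columns.

\begin{lemma}\label{neg}
Give each cell $c$ a weight $\lambda_c>0$, and choose a matching of size $r$ with probability proportional to the product of its weights. If $T$ is its set of columns, then $\P(b,b'\in T)\le\P(b\in T)\P(b'\in T)$ for $b\ne b'$.
\end{lemma}
\begin{proof}
Up to a constant, the generating polynomial of $T$ is the multiaffine part of $e_r(\ell_1,\dots,\ell_q)$, where $e_r$ is the elementary symmetric polynomial and $\ell_a=\sum_b\lambda_{ab}z_b$. The polynomial $e_r$ is stable. Stability is preserved by substituting positive linear forms and by taking the multiaffine part \cite{COSW}. A distribution with a stable generating polynomial is pairwise negatively correlated \cite{BBL}.
\end{proof}

Bristiel and Caputo proved the following.

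\begin{theorem}[\cite{BC}]\label{thm:BC}
The permanent of a nonnegative $q\times q$ matrix is at most the product of the $\ell_p$ norms of its rows, where $p=q\log q/\log q!$.
\end{theorem}

We use small subgraph conditioning in the following form, where $(Y)_i$ is the falling factorial.

\begin{theorem}[\cite{J}, see also \cite{W}]\label{thm:SSC}
Let $\mu_k>0$, $\delta_1\ge-1$, and $\delta_k>-1$ for $k\ge2$. Suppose that $Y_1,Y_2,\dots$ converge jointly to independent Poisson variables with means $\mu_k$, and that $X\ge0$ satisfies
\[
\frac{\E\big[X\prod_k(Y_k)_{i_k}\big]}{\E X}\to\prod_k\big(\mu_k(1+\delta_k)\big)^{i_k},\qquad
\frac{\E X^2}{(\E X)^2}\to\exp\Big(\sum_k\mu_k\delta_k^2\Big)<\infty,
\]
the first limit for every finite sequence $(i_k)$. Then $\P(X=0,\ Y_1=0)\to0$.
\end{theorem}

\subsection{The configuration model}
Take $n$ vertices with $d$ points each and $m=dn/r$ edges with $r$ ordered slots each. Match the points to the slots uniformly at random. Let $Y_k$ count the cycles of length $2k$ in the resulting bipartite incidence multigraph. The $Y_k$ converge jointly to independent Poisson variables with means
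\[
\mu_k=\frac{\theta^k}{2k},\qquad\theta=(d-1)(r-1);
\]
see \cite{CFMR}. We obtain $\cH_r(n,d)$ by conditioning on $Y_1=0$ and on there being no repeated edge. This event contains $\{Y_1=Y_2=0\}$, so its probability is bounded away from zero.

Let $\Omega$ be a finite set and $\cB\subseteq\Omega^r$. Consider the maps from the vertices to $\Omega$ under which every edge spells a word of $\cB$. The expected number of such maps with a given vector $N$ of class sizes is
\begin{equation}\label{count}
|\cB|^m\,\P(W=dN)\binom nN\Big/\binom{dn}{dN},
\end{equation}
where $W$ is the vector of letter counts in $m$ independent uniform words of $\cB$. By Stirling's formula,
\begin{equation}\label{stirling}
\binom nN\Big/\binom{dn}{dN}=\zeta\,|\Omega|^{-(d-1)n}e^{(d-1)nD(N/n)},
\end{equation}
where $\zeta$ is bounded, and $\zeta\to d^{(|\Omega|-1)/2}$ when $N/n$ tends to the uniform distribution.

\section{Proof}
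Subsection~\ref{sec:lower} proves Theorem~\ref{thm:main}(a) by the first moment. Subsection~\ref{sec:ent} contains the entropy inequality and most of the work. In Subsection~\ref{sec:upper} we use it to compute the second moment, which gives (b) and (c). The corollary is deduced in Subsection~\ref{sec:cor}.

\subsection{Lower bound on the chromatic number}\label{sec:lower}
Take $\Omega=[q]$ and $\cB=\cA$. Lemma~\ref{mac} with $F=qN/n$ shows that $\P(W=dN)\le e^{-dnD(N/n)}$. By \eqref{count} and \eqref{stirling}, the expected number of colorings is at most
\[
O(n^q)\,|\cA|^mq^{-(d-1)n}=O(n^q)\,e^{n(\log q-dL/r)}.
\]
This tends to zero if $d>d_q$, proving (a).

\subsection{An entropy inequality}\label{sec:ent}
We view $(\sigma,\tau)\in\cA\times\cA$ as the sequence of cells $c_i=(\sigma_i,\tau_i)$, $1\le i\le r$. For a distribution $\nu$ on $\cA\times\cA$, define
\[
\rho_c=\frac qr\sum_{i=1}^r\P_\nu(c_i=c),\qquad K_a=\sum_b\rho_{ab}\log(q\rho_{ab}),\qquad K=\frac1q\sum_aK_a=D(\rho/q).
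\]

\begin{proposition}\label{prop}
Suppose that $\rho$ is doubly stochastic. Then
\[
D(\nu)\ge rK-(1+\eta)\frac{LK}{\log q}
\]
in each of the following cases: $j=1$, $q=r$ and $\eta=0$; or $q>r$, $q\ge q_0$ and $\eta=C/(q\log q)$. The constants $q_0,C$ are absolute for $j=1$ and depend only on $r$ for $j\ge2$.
\end{proposition}

Suppose first that $j=1$ and $q=r$. The permutation $\pi=\tau\sigma^{-1}$ satisfies $\P(\pi(a)=b)=\rho_{ab}$. Apply \eqref{var} to $\prod_a\rho_{a\pi(a)}^{1/p}$ and use Theorem~\ref{thm:BC}. This gives
\[
D(\nu)\ge D(\pi)\ge\frac{qK-q\log q}{p}+\log q!=\frac{qK}p=rK-\frac{LK}{\log q}.
\]

For the rest of this subsection $q>r$ and $q$ is large. Implied constants are absolute for $j=1$ and may depend on $r$ for $j\ge2$. By continuity we may assume that $\nu$ has full support.

\subsubsection{Classifying the rows of $\rho$}
Set
\[
t=q^{-1/20},\qquad s=q^{-1/120},\qquad t_1=q^{-1/200}.
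\]
Row $a$ is \emph{sharp} if it has an entry $\rho_{aa^*}=1-\e_a$ with $\e_a\le t_1$. Its other entries are \emph{large} if they exceed $\e_a/\log^4q$, and \emph{small} otherwise. The remaining rows are \emph{diffuse}. An entry of a diffuse row is \emph{large} if it is at least $t$, and \emph{small} otherwise. In either case let $m_a$ be the sum of the large entries of row $a$.

For a diffuse row put
\[
J_a=\sum_{b\text{ small}}\rho_{ab}\log\frac{q\rho_{ab}}{1-m_a},\qquad
w_a(b)=\rho_{ab}\one_{b\text{ small}}-\frac{1-m_a}q.
\]
By \eqref{quad},
\begin{equation}\label{w}
\|w_a\|_2^2\le2tJ_a.
\end{equation}
Let $f$ be the fraction of rows that are diffuse, and let
\[
\Delta=\frac1q\sum_{a\text{ sharp}}\e_a+\frac1q\sum_{a\text{ diffuse}}(J_a+m_a).
\]
All the error terms will be compared with $\Delta$. We give each row a budget
\[
B_a=\begin{cases}
1-2\e_a+0.9\,m_a+C_0\e_a/\log q&\text{if $a$ is sharp,}\\[2pt]
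\sum_{b\text{ large}}\rho_{ab}\big(1-\tfrac16(1-\rho_{ab})\big)&\text{if $a$ is diffuse,}
\end{cases}
\]
where $C_0>0$ is an absolute constant that will come from Subsection~\ref{sec:strong}.

\begin{lemma}\label{budget}
$\displaystyle\frac1q\sum_aB_a\le\Big(1+O\Big(\frac1{q\log q}\Big)\Big)\frac K{\log q}-\frac{t_1\Delta}{18}$.
\end{lemma}
\begin{proof}
Let $a$ be sharp and write $\e=\e_a$. The entropy of the row is $\log q-K_a$. The entry $\rho_{aa^*}$ contributes at most $\e$ to it, the large entries at most $m_a\log(\e^{-1}\log^4q)$, and the small entries at most
\[
(\e-m_a)\log\frac q{\e-m_a}\le(\e-m_a)\log\frac q\e+\e.
\]
Hence $K_a\ge\frac12\log q$ and
\begin{align*}
B_a-\frac{K_a}{\log q}
&\le-\e-0.1\,m_a+\frac{(C_0+2)\e+\e\log(1/\e)+4m_a\log\log q}{\log q}\\
&\le\frac{\e\,(C_0+2-\log(q\e))}{\log q}\le\frac{e^{C_0+2}/q-\e}{\log q}.
\end{align*}
The last step uses $\max_\e\e(A-\log(q\e))=e^{A-1}/q$ with $A=C_0+3$.

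Now let $a$ be diffuse. We have $K_a-J_a=m_a\log q-H$, where
\[
H=\sum_{b\text{ large}}\rho_{ab}\log\frac1{\rho_{ab}}+(1-m_a)\log\frac1{1-m_a}.
\]
Let $V=\sum_{b\text{ large}}\rho_{ab}(1-\rho_{ab})$, and note that $V\ge m_a\max\{1-m_a,t_1\}$. With $\Lambda=\log(1/t)/(1-t)$ we have $\log(1/y)\le\Lambda(1-y)$ for $t\le y\le1$. So the sum in $H$ is at most $\Lambda V$. The last term of $H$ is at most $\Lambda m_a(1-m_a)$ if $1-m_a\ge t$, and at most $t\log(1/t)\le\Lambda tm_a$ otherwise. Thus $H\le2\Lambda V\le\frac19V\log q$, and
\[
B_a=m_a-\frac V6\le\frac{K_a-J_a}{\log q}-\frac{t_1m_a}{18}.
\]
Averaging over the rows proves the lemma, since $1/\log q\ge t_1/18$.
\end{proof}

The next lemma uses the column sums of $\rho$.

\begin{lemma}\label{dich}
If $f\le1/2$ then $f\le4\Delta$. If $f>1/2$ then $K\le5\Delta\log q$.
\end{lemma}
\begin{proof}
The columns $a^*$ of the sharp rows are distinct, so they form a set $Z$ of size $(1-f)q$. The diffuse rows have total mass at most $\sum_{a\text{ sharp}}\e_a$ in these columns. For any distribution $p$ on $[q]$, \eqref{var} with $F=\exp(-\one_Z)$ gives $D(p)\ge(1-f)/2-p(Z)$. Apply this to the normalized small entries of a diffuse row, for which $D(p)=J_a/(1-m_a)$. Multiplying by $1-m_a$ and summing over the diffuse rows gives $f(1-f)\le2\Delta$.

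The first statement follows. If $f>1/2$ then $1-f\le4\Delta$. The second statement now follows because $K_a\le\log q$ for every row and $K_a\le m_a\log q+J_a$ for diffuse rows.
\end{proof}

Since $s\log q=o(t_1)$, Lemma~\ref{budget} reduces Proposition~\ref{prop} to the estimate
\begin{equation}\label{goal}
rK-D(\nu)\le L\Big(\frac1q\sum_aB_a+O(s\Delta\log q)+O(K/q^2)\Big).
\end{equation}

\subsubsection{Strong colorings}\label{sec:strong}
Here we prove \eqref{goal} for $j=1$. We may assume that $\nu$ minimizes $D(\nu)$ among distributions with the given $\rho$, and that $D(\nu)\le rK$. Some distribution with this $\rho$ has full support, so the minimizer has full support as well. By Lagrange multipliers, $\nu(c_1,\dots,c_r)$ is proportional to $\prod_i\lambda_{c_i}$ for some positive weights. In particular the cells are exchangeable and Lemma~\ref{neg} applies.

For $1\le i\le r-1$ write
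\[
x=\frac iq,\qquad v=x(1-x),\qquad \ell=-\log(1-x),\qquad\omega=\frac x{1-x},
\]
suppressing the dependence on $i$. Then $L=\sum_i\ell$. Convexity gives $\ell\le-(r/q)\log(1-i/r)$, and $\log(r^r/r!)\le r-1$. Therefore
\begin{equation}\label{L}
\frac{r(r-1)}{2q}\le L\le\frac{r(r-1)}q,\qquad\sum_ix\Big(1-\frac ir\Big)=\frac{r^2-1}{6q}\ge\frac L6.
\end{equation}
We also have
\begin{equation}\label{omega}
\sum_i\omega=O(L\log q),\qquad L\le\sum_{i:\,x\le0.9}\omega\le10L.
\end{equation}
For the first bound, $\omega\le2\ell$ if $r\le q/2$, while otherwise $L\ge q/9$ and $\sum_i\omega\le q(1+\log q)$. For the second, $\ell\le\omega\le10\ell$ when $x\le0.9$. If some $x$ exceeds $0.9$, then the middle sum is $(\log10-0.9+o(1))q>q>L$.

\paragraph{Covariances.}
Let $S$ and $T$ be the sets of rows and columns of $c_1,\dots,c_i$. Each row lies in $S$, and each column in $T$, with probability $x$. The set $T$ is a uniform $i$-subset of the columns of the whole matching, so it inherits the negative correlation of Lemma~\ref{neg}. The covariance matrix of $\one_T$ thus has diagonal entries $v$, nonpositive off-diagonal entries and zero row sums. Its operator norm is therefore at most $2v$.

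Let $C_a(b)=\Cov(\one_{a\in S},\one_{b\in T})$ and $p_a=\P(a\in S\mid T)$. Then $\sum_bC_a(b)=0$. Since $\langle y,C_a\rangle=\Cov(p_a,\langle y,\one_T\rangle)$ for every vector $y$, Cauchy--Schwarz gives
\begin{equation}\label{C}
\|C_a\|_2^2\le2v\Var p_a\le2v^2.
\end{equation}
By \eqref{subset} conditionally on $T$, and data processing, $\sum_a\Var p_a\le2D(\nu)\le2rK$. The sum over diffuse rows is also at most $fqv\le fr$. So, in both cases of Lemma~\ref{dich},
\begin{equation}\label{sumvar}
\sum_{a\text{ diffuse}}\Var p_a\le10r\Delta\log q.
\end{equation}

\paragraph{One step of the chain rule.}
Call $c=(a,b)$ \emph{free} if $a\notin S$ and $b\notin T$. Let $D_i\ge0$ be the expected relative entropy of the law of $c_{i+1}$ given $c_1,\dots,c_i$, with respect to the uniform distribution on the $(q-i)^2$ free cells. The first cell has law $\rho/q$, so the chain rule gives
\begin{equation}\label{chain}
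rK-D(\nu)=\sum_{i=1}^{r-1}(K-D_i).
\end{equation}
Put
\[
z_c=\frac{\P(c\text{ free})}{(1-x)^2}=1+\frac{C_a(b)}{(1-x)^2},\qquad
\phi(z)=\begin{cases}\log z&z\ge1,\\z-1&z\le1.\end{cases}
\]
The function $\phi$ is increasing and $\phi(z)\le z-1$. Define a random factor $h_c$ as follows. If $x\le0.9$, the row $a$ of $c$ is sharp, and $a^*\in T$, then $h_c=e^\omega$. Otherwise $h_c=1$. This factor records the cost of placing a cell in a sharp row whose preferred column is already taken.

Apply \eqref{var}, conditionally on $c_1,\dots,c_i$, to $F(c)=q\rho_c\min\{1,1/z_c\}\,h_c$. Using $\log y\le y-1$ for the second term and taking expectations, we get
\begin{equation}\label{step}
K-D_i\le\sum_c\frac{\rho_c}q\phi(z_c)-\E\log h_{c_{i+1}}+\sum_c\frac{\rho_c}q\,\frac{\E[(h_c-1)\one_{c\text{ free}}]}{(1-x)^2}.
\end{equation}
We bound $q$ times the right side, row by row.

\paragraph{Large entries.}
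Fix any cell $c=(a,b)$. With probability $(r/q)(1-\rho_c)$ the matching has a cell in column $b$ outside row $a$. Given the unordered matching, with probability at least $(i/r)(1-i/r)$ that cell is among the first $i$ while no cell in row $a$ is. So $\P(a\notin S,\,b\in T)\ge y$, where $y=x(1-i/r)(1-\rho_c)\le x$. Hence $z_c\le(1-y)/(1-x)$, and
\begin{equation}\label{cell}
\phi(z_c)\le\ell-x(1-i/r)(1-\rho_c).
\end{equation}
The right side is nonnegative. By \eqref{L} its sum over $i$ is at most $L(1-\frac16(1-\rho_c))$. Over all steps, the large entries of a diffuse row therefore contribute at most $LB_a$, and those of a sharp row at most $0.9\,m_aL$.

\paragraph{The other entries of a sharp row.}
Write $\e=\e_a$. The small entries form a vector of norm at most $\e/\log^2q$. By $\phi(z)\le z-1$ and \eqref{C}, they contribute at most $\sqrt2\,\omega\e/\log^2q$ in step $i$. By \eqref{omega} this is $O(L\e/\log q)$ in total.

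It remains to treat the cell $(a,a^*)$ and the terms involving $h$. If $x>0.9$ then $h\equiv1$, and by \eqref{cell} the cell contributes at most $(1-\e)\ell$. Suppose that $x\le0.9$, and let $\gamma=\P(\sigma_1=a,\ \tau_2=a^*)$. By exchangeability,
\[
\P(a\notin S,\ a^*\in T)=x\e-i(i-1)\gamma,\qquad\P(\sigma_{i+1}=a,\ a^*\in T)=i\gamma.
\]
The first identity gives
\[
z_{aa^*}=\frac1{1-x}\Big(1-\omega\e+\frac{i(i-1)\gamma}{1-x}\Big),
\]
which is at least 1 because $\omega\e\le x$. Hence
\[
\rho_{aa^*}\phi(z_{aa^*})\le(1-\e)(\ell-\omega\e)+\frac{i^2\gamma}{1-x}.
\]
By the second identity, the contribution of row $a$ to $-q\E\log h_{c_{i+1}}$ is $-q\omega i\gamma=-i^2\gamma/(1-x)$. This cancels the term in $\gamma$. The contribution of row $a$ to $q$ times the last sum in \eqref{step} is at most $(e^\omega-1)x\e^2/(1-x)^2=O(\omega\e^2)$.

Summing over $i$ and using \eqref{omega}, these terms total at most $(1-\e)^2L+O(\e^2L)$. Since $\e\le1/\log q$, the whole sharp row contributes at most $LB_a$, for a suitable absolute constant $C_0$.

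\paragraph{Small entries of diffuse rows.}
So far we have shown that $K-D_i\le\Psi_i+R_i$, where $\Psi_i$ collects the upper bounds above and
\[
R_i=\frac1q\sum_{a\text{ diffuse}}\ \sum_{b\text{ small}}\rho_{ab}\,\phi(z_{ab}).
\]
Here $\sum_i\Psi_i\le(L/q)\sum_aB_a$, and $\Psi_i\ge0$ whenever $x>0.9$. As $\sum_bC_a(b)=0$, Cauchy--Schwarz together with \eqref{w}, \eqref{C} and \eqref{sumvar} gives
\[
R_i\le\sum_{a\text{ diffuse}}\frac{\langle w_a,C_a\rangle}{q(1-x)^2}
\le\frac{\sqrt{2tq\Delta}\,\sqrt{20vr\Delta\log q}}{q(1-x)^2}
\le\frac{7\sqrt{t\log q}}{(1-x)^2}\cdot\frac{r\Delta}q,
\]
where we used $v\le r/q$. We have $\sqrt t/s^2=s$ and $r^2/q\le4L$. So the steps with $1-x\ge s$ contribute $O(Ls\Delta\log q)$.

There are at most $sq$ steps with $1-x<s$, and if there is one then $L\ge q/9$. For each of them we claim that $K-D_i\le\Psi_i+5\Delta\log q$. If $f\le1/2$, then \eqref{cell} and Lemma~\ref{dich} give $R_i\le f\ell\le4\Delta\log q$. If $f>1/2$, then $K-D_i\le K\le5\Delta\log q$ and $\Psi_i\ge0$. So these steps also contribute $O(Ls\Delta\log q)$. With \eqref{chain}, this proves \eqref{goal} for $j=1$.

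\subsubsection{The other notions of coloring}
Now let $j\ge2$, with $r$ fixed. Let $\beta$ be the indicator that a word is not in $\cA$, and let $P=1-e^{-L}=\Theta(q^{-j})$ be its mean for a uniform word. Let $\Gamma(\rho)=\Cov(\beta(\sigma),\beta(\tau))$, where now the $r$ cells are independent with law $\rho/q$. Applying \eqref{var} to $F=\prod_i(q\rho_{c_i})$ gives
\begin{equation}\label{Gamma}
rK-D(\nu)\le\log\Big(1+\frac{\Gamma(\rho)}{(1-P)^2}\Big)\le\frac{\Gamma(\rho)}{(1-P)^2}.
\end{equation}
Permute the columns so that $a^*=a$ for every sharp row, and let $\delta=q^{-1}\sum_{a,b}|\rho_{ab}-I_{ab}|$. By Lemma~\ref{dich}, $\min\{K,\delta\}=O(\Delta\log q)$.

For a partition $\pi$ of $[r]$, let $\one_\pi$ indicate that a word is constant on the blocks of $\pi$. By M\"obius inversion, $\beta$ is a linear combination of those $\one_\pi$ for which $\pi$ has a block of size greater than $j$, with coefficients independent of $q$. So $\Gamma$ is a fixed linear combination of the covariances $\gamma(\rho)=\Cov(\one_\pi(\sigma),\one_{\pi'}(\tau))$.

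Form a bipartite multigraph whose vertices are the blocks of $\pi$ and of $\pi'$, and whose $r$ edges are the positions. Let $\kappa$ be its number of components. Then $\E[\one_\pi(\sigma)\one_{\pi'}(\tau)]$ is $q^{-r}$ times the sum, over all assignments of colors to the vertices, of the product of the entries of $\rho$ on the edges. We claim that
\begin{equation}\label{diagram}
\gamma(\rho)-\gamma(I)=O(q^{\kappa-r}\delta),\qquad\gamma(\rho)=O(q^{\kappa-r}K).
\end{equation}

For the first bound, replace $\rho$ by $I$ on one edge at a time. Choose a spanning forest containing that edge, bound the entries off the forest by 1, and sum out the leaves using double stochasticity. The result is at most $q^{-r}\cdot q\delta\cdot q^{\kappa-1}$.

For the second, write $\rho=1/q+\rho^\circ$ on each edge and expand. Then $\gamma(\rho)$ is a sum over the nonempty sets $E$ of edges that carry $\rho^\circ$. The term vanishes if some vertex meets exactly one edge of $E$. Otherwise each nontrivial component of $E$ contains a cycle. The entries of $|\rho^\circ|$ are at most 1, and its row and column sums are at most 2. Keeping only a cycle with trees attached, we see that such a component contributes $O(\|\rho^\circ\|_F^2)$. By \eqref{quad}, $\|\rho^\circ\|_F^2\le\min\{q,2qK\}$. Counting isolated vertices, $E$ has at most $\kappa+r-|E|$ components. So the term is $O(q^{-r}q^{-(r-|E|)}q^{\kappa+r-|E|}K)$, which proves \eqref{diagram}.

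We always have $\kappa\le r-j$. Equality holds only if $\pi=\pi'$ consists of one block of size $j+1$ and singletons. In that case $\gamma(\rho)=\gamma(I)M(\rho)$, where
\[
M(\rho)=\frac1q\sum_{a,b}\rho_{ab}\,\frac{\rho_{ab}^j-q^{-j}}{1-q^{-j}}.
\]
Thus \eqref{diagram} gives $M(\rho)=O(K)$ and $M(\rho)=1+O(\delta)$. In every other case $\kappa\le r-j-1$ and $\gamma(I)=O(q^{-j-1})$. It follows that
\[
\Gamma(\rho)=\Gamma(I)M(\rho)+O(q^{-j-1}\min\{K,\delta\}).
\]
Also $\Gamma(I)/(1-P)^2=P/(1-P)=L(1+O(q^{-2}))$.

Finally we bound the contribution of each row to $qM(\rho)$. A sharp row gives at most $(1-\e_a)^3+\e_a^3\le1-2\e_a\le B_a$. The large entries of a diffuse row give at most $\sum_{b\text{ large}}\rho_{ab}^2\le B_a$. For its small entries, Taylor expansion about $(1-m_a)/q$ and \eqref{w} give
\[
\sum_{b\text{ small}}\rho_{ab}^{j+1}\le(1-m_a)q^{-j}+O(t^2J_a),
\]
so they contribute at most $O(t^2J_a)$. Hence $M(\rho)\le q^{-1}\sum_aB_a+O(t^2\Delta)$. Substituting in \eqref{Gamma} gives \eqref{goal}. This completes the proof of Proposition~\ref{prop}.

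\subsection{Upper bound on the chromatic number}\label{sec:upper}
Assume the hypotheses of Theorem~\ref{thm:main}(b), or those of (c) with $q=r$. By enlarging $C$ we make (b) vacuous for small $q$, so in that case we may assume that $q$ is large. In both cases
\begin{equation}\label{room}
(1+\eta)\frac L{\log q}<\frac rd.
\end{equation}
Let $X$ count the colorings of the configuration model in which every class has size within $n^{2/3}$ of $n/q$.

Let $Q$ be the transition matrix from the first to the second letter of a uniform word of $\cA$. By symmetry, $Q$ acts as a scalar $\lambda$ on the vectors with sum zero. We need
\begin{equation}\label{KS}
-\frac1{q-1}\le\lambda<0,\qquad\theta\lambda^2<1,\qquad q\ge3.
\end{equation}
For $j=1$ we have $\lambda=-1/(q-1)$. If $q>r$, then \eqref{L} gives $\theta<(r-1)d_q\le2q\log q<(q-1)^2$. If $q=r$, then $2\le d<d_r\le r$, so $\theta<(q-1)^2$ again. For $j\ge2$, a uniform word of $[q]^r$ lies outside $\cA$ with probability $\Theta(q^{-j})$, and with probability $\Theta(q^{1-j})$ given that its first two letters agree. So $\lambda=-\Theta(q^{-j})$, while $\theta=O(q^j\log q)$. This proves \eqref{KS}.

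\subsubsection{The first two moments}
We compute $\E X$ and $\E X^2$ together, by summing \eqref{count} with $(\Omega,\cB)=([q],\cA)$ and with $(\Omega,\cB)=([q]^2,\cA\times\cA)$. The corresponding transition matrix is $Q$ or $Q\otimes Q$. Let $\xi$ run over its eigenvalues on the vectors with sum zero. These are $\lambda$ with multiplicity $q-1$ in the first case. In the second case they are $\lambda$ with multiplicity $2(q-1)$ and $\lambda^2$ with multiplicity $(q-1)^2$. By \eqref{KS}, $\theta\xi<1$ for every $\xi$.

By \eqref{stirling}, the moment equals
\begin{equation}\label{moment}
|\cB|^m|\Omega|^{-(d-1)n}\ \E\Big[\zeta\,\one_{\mathcal E}\,e^{(d-1)nD(W/dn)}\Big].
\end{equation}
Here $\mathcal E$ is the event that $d$ divides every entry of $W$ and that $W/d$ meets the conditions on the class sizes. The vector $Z=(W-\E W)/\sqrt{dn/|\Omega|}$ converges to a centered Gaussian whose covariance has eigenvalues $1+(r-1)\xi$. For bounded $Z$ the exponent in \eqref{moment} is $(1-1/d)|Z|^2/2+o(1)$.

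We check that large $Z$ contribute negligibly. Let $\nu$ be the empirical distribution of the $m$ words, let $\bar\nu=W/dn$, and put
\[
G(\nu)=D(\nu)-r(1-1/d)D(\bar\nu).
\]
Each value of $\nu$ contributes $O(e^{-mG(\nu)})$ to the expectation in \eqref{moment}. Near the uniform distribution it contributes $O(m^{-(|\cB|-1)/2}e^{-mG(\nu)})$.

If the color classes are exactly balanced and $\nu$ is not uniform, then $G(\nu)>0$. This is clear when $\bar\nu$ is uniform, and otherwise it follows from Proposition~\ref{prop} and \eqref{room}. By compactness, the $\nu$ outside any fixed neighborhood of the uniform distribution contribute exponentially little on $\mathcal E$. As $\nu$ tends to the uniform distribution, a second order expansion gives
\[
rD(\bar\nu)\le\big(1+(r-1)\max\xi+o(1)\big)D(\nu).
\]
Since $(1-1/d)(1+(r-1)\xi)=1-(1-\theta\xi)/d<1$, the function $G$ is bounded below by a positive multiple of $D(\nu)$ in some neighborhood. So the $\nu$ at distance at least $A/\sqrt m$ from uniform contribute an amount that tends to zero as $A\to\infty$, uniformly in $n$.

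By characteristic functions, $W$ modulo $d$ is asymptotically independent of $Z$, and is asymptotically uniform on a coset of the group generated by the differences of the letter counts of words. If $q>r$, these differences generate all integer vectors with sum zero, as one sees by changing one letter of an injective word. Then $\P(\mathcal E)\to d^{-(|\Omega|-1)}$. If $q=r$ and $r\mid n$, then $\P(\mathcal E)=1$ for the first moment. For the second moment the differences generate all integer matrices with zero row and column sums, so $\P(\mathcal E)\to d^{-(q-1)^2}$.

The Gaussian integral is $\prod_\xi(d/(1-\theta\xi))^{1/2}$. With $g=1$ if $q>r$ and $g=d^{q-1}$ if $q=r$, we obtain
\begin{align*}
\E X&\sim g\,|\cA|^mq^{-(d-1)n}(1-\theta\lambda)^{-(q-1)/2},\\
\E X^2&\sim g^2|\cA|^{2m}q^{-2(d-1)n}(1-\theta\lambda)^{-(q-1)}(1-\theta\lambda^2)^{-(q-1)^2/2}.
\end{align*}
Therefore, with $\delta_k=(q-1)\lambda^k$,
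\begin{equation}\label{ratio}
\frac{\E X^2}{(\E X)^2}\to(1-\theta\lambda^2)^{-(q-1)^2/2}=\exp\Big(\sum_{k\ge1}\mu_k\delta_k^2\Big).
\end{equation}

\subsubsection{Short cycles}
Choose uniformly a pair consisting of a configuration and a coloring counted by $X$. Condition on the coloring and on the word of every edge. The points of each color are then matched uniformly to the slots of that color, independently for different colors. By the estimates above, the empirical distribution of the words tends to uniform in probability.

Each color has $(1+o(1))(n/q)d(d-1)$ ordered pairs of points that share a vertex. For colors $a,b$ there are $(1+o(1))mr(r-1)Q_{ab}/q$ ordered pairs of slots that share an edge and have these colors. Any fixed number of disjoint color-respecting pairings is present with probability asymptotic to $q/(dn)$ per pairing. So the expected number of cycles of length $2k$ tends to
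\[
\frac1{2k}\sum_{a_1,\dots,a_k}\ \prod_{i=1}^k\theta\,Q_{a_ia_{i+1}}=\mu_k\operatorname{tr}Q^k=\mu_k(1+\delta_k),
\]
where $a_{k+1}=a_1$. The same count applies to tuples of disjoint cycles, and tuples of distinct overlapping cycles contribute $O(1/n)$. The conditional factorial moments are bounded, so atypical word distributions have no effect on the limit.

This is the first moment condition of Theorem~\ref{thm:SSC}, and \eqref{ratio} is the second. By \eqref{KS}, $\delta_1\ge-1$ and $\delta_k>-1$ for $k\ge2$. Hence $\P(X=0,\ Y_1=0)\to0$, which proves Theorem~\ref{thm:main}(b) and (c).

\subsection{Proof of Corollary~\ref{cor}}\label{sec:cor}
First we have
\begin{equation}\label{gap}
d_{q-1}\le(1-1/q)\,d_q.
\end{equation}
For $j=1$ and $q>r$ this follows from the convexity bound $-\log(1-\frac i{q-1})\ge-\frac q{q-1}\log(1-\frac iq)$. For $j\ge2$, the quantity $1-|\cA|/q^r$ is a polynomial in $1/q$ with lowest term $\binom r{j+1}q^{-j}$. So $d_{q-1}/d_q=1-(j+o(1))/q$, and \eqref{gap} holds for $q$ large in terms of $r$.

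Next, $d=d_q$ means that $|\cA|^d=q^{r(d-1)}$. For $j=1$ the left side is divisible by $q-1$, which forces $q=r=d=2$. For $j\ge2$, compare the exponents of a prime dividing $q$. This gives $d\le r\log_2q$, which is impossible for large $q$ because $d_q=\Theta(q^j\log q)$.

Now let $q$ be least with $d<d_q$, and suppose that $q$ is large. Then $d>d_{q-1}$, so w.h.p.\ $\chi_j\ge q$ by Theorem~\ref{thm:main}(a). By \eqref{gap} we have $d<(1-\frac1{q+1})d_{q+1}$, so Theorem~\ref{thm:main}(b) gives $\chi_j\le q+1$ w.h.p. For $j=1$, ``large'' means larger than an absolute constant. This excludes only finitely many $(r,d)$, since $r\le q$ and $d<d_q$.

For fixed $r$ and $j$ and large $q$, Theorem~\ref{thm:main}(b) gives $\chi_j=q$ w.h.p.\ unless $d$ lies in an interval of length $Cd_q/(q\log q)$. The interval $(d_{q-1},d_q)$ has length at least $d_q/q$, which tends to infinity. So the exceptional degrees have density zero. This proves (i).

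For (ii), exchange vertices and edges in the configuration model. This exchanges $r$ and $d$, preserves $Y_1$, and turns proper edge colorings into strong vertex colorings. The divisibility condition in Theorem~\ref{thm:main}(c) becomes $d\mid m$, that is, $r\mid n$. Our proofs hold after conditioning on any subevent of $\{Y_1=0\}$ whose probability is bounded away from zero. So (ii) follows from the case $j=1$.

\section{Summary}
For strong colorings and edge colorings of random regular hypergraphs, the first moment is correct to within one color apart from finitely many pairs $(r,d)$. For the other $\chi_j$ we have proved this only when $d$ is large in terms of $r$, and it would be interesting to make Proposition~\ref{prop} uniform in $r$ and $j$. We have not decided the value when $d$ lies in the window of relative width $O(1/(q\log q))$ below $d_q$. Already for graphs the plain second moment fails inside this window, and \cite{CEH} needs a more refined random variable there. Our constants are very large, so apart from parts (a) and (c) of Theorem~\ref{thm:main} we obtain nothing for small numbers of colors.

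\end{document}
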